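\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Trace}{\mathrm{Trace}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\FFq}{\overline{\mathbb F}_q}
\newcommand{\QQ}{\overline{\mathbb Q}_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Aif}{\mathrm{Ai}_f}

\title{Symmetric power $L$-functions of the generalized Airy family in arbitrary characteristic}
\author{Claude}
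\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the degree and the local factor at infinity of the $L$-function of the $k$-th symmetric power of the generalized Airy sheaf $\Aif$, for every polynomial $f$ of degree $d\geq 2$ prime to $p$ over every finite field of characteristic $p$. Haessig and Rojas-Le\'on treated the case $p>d$. When $p$ is odd and divides $d-1$, we also obtain a purely combinatorial formula for the degree for generic $f$.
\end{abstract}

\section{Introduction}

This paper concerns the symmetric power $L$-functions of the generalized Airy family when the characteristic is allowed to be small. The degree and the trivial factor of such an $L$-function are governed by the local monodromy at the points of bad reduction. For Kloosterman sheaves of rank prime to $p$ they were studied by Fu and Wan \cite{FW}, and for cubic exponential sums by Haessig \cite{Ha}. We first recall the objects involved.

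Let $f\in\Fq[x]$ have degree $d\geq2$ prime to the characteristic $p$. Fix a nontrivial character $\psi$ of $\Fp$, and extend it to every finite field of characteristic $p$ by the trace. Other additive characters of $\Fq$ are covered by rescaling $f$ and $t$ below. The sums $-\sum_x\psi(f(x)+tx)$ are the Frobenius traces of a lisse $\QQ$-sheaf $\Aif$ on the $t$-line. It has rank $d-1$, it is pure of weight $1$, and all its slopes at infinity equal $d/(d-1)$ \cite[Theorem 17]{Ka}. Put
\[
M_k(f,T):=L(\AAA^1,\Sym^k\Aif,T),\qquad
Q_k(f,T):=\det(1-\mathrm{Frob}\,T\mid(\Sym^k\Aif)^{I_\infty}).
\]
The degree of the rational function $M_k$ is its number of zeros minus its number of poles.

Haessig and Rojas-Le\'on \cite{HR} computed $\deg M_k$ for $p>d$. They computed $Q_k$ for $p>d$ when $\Fq$ contains certain $2(d-1)$-th roots. Their starting point is the explicit local Fourier transform of Fu \cite{Fu} and of Abbes and Saito \cite{AS}, and their argument adapts to all $p\nmid d-1$. The real difficulty is the case $p\mid d-1$, which includes all of characteristic $2$. Wild inertia then acts through a nonabelian group, and the local monodromy need not be induced from a character. In this case Chuang \cite[Lemma 4.9]{Ch} has found the Swan conductors for $f=x^3$ and $p=2$. Gao \cite{Ga} has found the degrees for the Kloosterman sheaves $\mathrm{Kl}_n$ with $p\mid n$ and $p$ odd, which are the counterpart of the monomials $f=x^{n+1}$. We treat all $f$, $p$ and $q$.

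Here is the shape of the answer. Let $K=\Fq((1/t))$. In Section \ref{S:local} we read off an integer $e\geq0$ from the Hasse derivatives of $f$, and we construct a Galois stable set $Y$ of $(d-1)p^e$ points algebraic over $K$. For $p\nmid d-1$ we have $e=0$, and $Y$ is the set of critical points of $f(x)+tx$. Let $L$ be a finite Galois extension of the maximal unramified extension $K^{ur}$ whose perfection $L^{perf}$ contains $Y$. Let $\pi$ be a uniformizer of $L$, and let $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ be $\Gal(L/K^{ur})$ with its lower ramification groups. Expanding in $\pi$, we can write
\begin{equation}\label{E:gv}
f(x)+tx=g_x+v_x^p-v_x\qquad(x\in Y),
\end{equation}
where $v_x\in L^{perf}$ and $g_x\in\FFq[1/\pi]$ involves only exponents prime to $p$. For $a\in\Z_{\geq0}^Y$ put $|a|=\sum a_x$, $g_a=\sum a_xg_x$ and $v_a=\sum a_xv_x$. Let $s(a)$ be the degree of $g_a$ in $1/\pi$, with $s(a)=-\infty$ if $g_a=0$. For $s\geq1$ and $\gamma\in\Gamma_s$ define
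\begin{equation}\label{E:N}
N_{s,\gamma}(k):=\sum_{\substack{|a|=k,\ \gamma a=a\\ s(a)<s}}
\psi(\overline{v_a-\gamma v_a})\prod_c\binom{a_c+p^{-e}-1}{a_c}.
\end{equation}
Here $c$ runs over the cycles of $\gamma$ on $Y$, and $a_c$ is the value of $a$ on $c$. The bar denotes the residue class, which lies in $\Fp$.

\begin{thm}\label{T:degree}
For every $p$ and $f$ there is an integer $s_0$ such that $|\Gamma_1|+\cdots+|\Gamma_{s_0}|=d|\Gamma|/(d-1)$. For every $k\geq 0$,
\[
\deg M_k(f,T)=\frac1{d-1}\left[\binom{k+d-2}{d-2}-d\,N_f(k)\right],
\]
where $N_f(k)$ is the mean of $N_{s,\gamma}(k)$ over the pairs $(s,\gamma)$ with $1\leq s\leq s_0$ and $\gamma\in\Gamma_s$.
\end{thm}

For $p>d$ only $\gamma=1$ occurs, and this is \cite[Corollary 3.4]{HR}. The proof gives more than the degree: Proposition \ref{P:inv} determines all slopes of $\Sym^k\Aif$ at infinity, with their multiplicities.

For generic $f$ in odd characteristic dividing $d-1$, the field $L$ and the expansions \eqref{E:gv} can be eliminated from the formula (Theorem \ref{T:generic}). As an example, take $d=p+1$, the first degree outside the range of \cite{HR}. Consider the tuples $(a_\beta)_{\beta\in\Fp}$ of nonnegative integers with sum $k$. Let $C_j(k)$ count those with $\sum a_\beta\beta^i=0$ in $\Fp$ for $0\leq i<j$, where $0^0=1$. Let $C^*(k)$ count, up to cyclic permutation, those whose entries are all congruent modulo $p$.

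\begin{thm}\label{T:p+1}
Let $p\geq5$. For all $f$ in a dense open subset of the polynomials of degree $p+1$, and all $k$,
\[
\deg M_k(f,T)=\frac1p\binom{k+p-1}{p-1}-\frac2{p-1}
\Bigg[\frac1p\sum_{j=1}^{(p-1)/2}C_j(k)+\sum_{j=(p+1)/2}^{p-2}C_j(k)+C^*(k)\Bigg].
\]
\end{thm}

Our second main result gives the trivial factor, with no condition on $p$ or on $\Fq$.

\begin{thm}\label{T:trivial}
There are an integer $\delta\geq1$ and a normalized quadratic Gauss sum $\lambda$, both independent of $k$, such that every reciprocal root of $Q_k(f,T)$ is a $\delta$-th root of $\lambda^k$. The multiplicities are given by Theorem \ref{T:Q}, and for $e=0$ by the product formula of Theorem \ref{T:Q0}. The quotient $P_k=M_k/Q_k$ satisfies
\[
P_k(T)=\varepsilon\,T^{\deg P_k}\,\overline{P_k}(1/q^{k+1}T)
\qquad\text{with }|\varepsilon|=q^{(k+1)\deg(P_k)/2}.
\]
\end{thm}

The functional equation itself is a standard consequence of Deligne's work; what is new is the determination of $Q_k$ and of $\deg P_k$. None of our results requires the global monodromy to be infinite.

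In place of the local Fourier transform we use the stable reduction of the curve $W^p-W=f(X)+tX$. The idea of locating its components by the zeros of a ``monodromy polynomial'' is due to Lehr and Matignon \cite{LM}, in mixed characteristic. The components are the curves of van der Geer and van der Vlugt \cite{GV}. Such curves were used by Imai and Tsushima \cite{IT} for representations of Swan conductor one. The local monodromy of $\Aif$ is a Carayol representation, and the ramification of these was studied by other means by Bushnell and Henniart \cite{BH}. Two further steps lead to the symmetric powers. We show that on wild inertia $\Aif$ has $p^{-e}$ times the character of a monomial representation with basis $Y$, which explains the binomial weights in \eqref{E:N}. We then find how each upper ramification group acts on the monomials, which explains the phases.

\section{Cohomological description of $\Aif$ at infinity}\label{S:local}

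Put $n=d-1$. Let $\Omega$ be an algebraic closure of $K$, let $D_\infty=\Aut(\Omega/K)$, and let $I_\infty$ be the inertia group. For $\sigma$ in the Weil group, $j(\sigma)$ denotes the power of the geometric Frobenius that $\sigma$ induces on $\FFq$. The representation of $D_\infty$ given by $\Aif$ is
\[
V=\HH^1_c(\AAA^1_\Omega,\LL_{\psi(f(x)+tx)}).
\]
It is irreducible under $I_\infty$, because the denominator of its slope is its rank.

Let $\deg$ be minus the valuation of $\Omega$, normalized by $\deg t=n$. Let $\OO$ be the valuation ring and $\mm$ its maximal ideal. Congruences in $\Omega$ are modulo $\mm$. We write $\wp(w)=w^p-w$, so that $\LL_{\psi(y)}$ is the character $\sigma\mapsto\psi(w-\sigma w)$ with $\wp(w)=y$. Note that $\wp(w)\in\mm$ implies $w\in\Fp+\mm$.

Write $f(x+h)=\sum f^{[j]}(x)h^j$. For $m\geq 1$ prime to $p$ put
\[
A_m(x)=\sum_{i\geq0}f^{[mp^i]}(x)^{1/p^i}\in\Fq[x^{1/p^\infty}].
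\]
Throughout this section $m$ runs over integers prime to $p$. We have
\begin{equation}\label{E:Taylor}
f(x+h)=f(x)+\sum_mA_m(x)h^m+\wp(S(x,h)),
\end{equation}
where $S(x,h)=\sum_m\sum_{i\geq l\geq1}(f^{[mp^i]}(x)h^{mp^i})^{1/p^l}$ is a polynomial in $h$ with no constant term. The degree of $A_1$ is $n$, and $A_d$ is a nonzero constant. Define
\[
\kappa=\max_{m\geq2}\frac{\deg A_m}{m},\qquad R(z)=\sum r_mz^m\in\Fq[z],
\]
where the sum is over the $m\geq 2$ that attain the maximum, and $r_m$ is the leading coefficient of $A_m$. Then $0\leq\kappa<n$.

Let $\nu$ be the least positive integer with $\nu\kappa\in\Z[1/p]$. It divides every exponent of $R$. If $x\in\Omega$ has degree $1$, a \emph{scale} at $x$ is a solution $\rho$ of $\rho^\nu=x^{-\nu\kappa}$. The \emph{closed disc} $x+\rho\OO$ and the \emph{open disc} $x+\rho\mm$ do not depend on the scale. For $x'$ in the closed disc we have $x'/x\equiv1$, so
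\begin{equation}\label{E:R}
\sum_{m\geq2}A_m(x')(\rho z)^m\equiv R(z).
\end{equation}

\begin{lem}\label{L:R}
Every exponent of $R$ has the form $p^i+1$. Define $e$ by $\deg R=p^e+1$, and put
\[
E(b)=\sum_i\left(r_{p^i+1}b^{p^i}+(r_{p^i+1}b)^{1/p^i}\right).
\]
Then $E^{p^e}$ is a separable additive polynomial of degree $p^{2e}$. If $\deg x=1$, $\rho$ is a scale at $x$ and $b\in\OO$, then $\rho\,(A_1(x+\rho b)-A_1(x))\equiv E(b)$.
\end{lem}

\begin{proof}
For $\phi\in\Omega[z]$, let $\phi^\flat$ be obtained by deleting the constant term and replacing each monomial $\alpha z^{mp^i}$ by $\alpha^{1/p^i}z^m$. This operation is additive and kills $\wp(\Omega[z])$, and $\phi-\phi^\flat\in\wp(\Omega[z])$. Hence $\phi(z+b)^\flat=(\phi^\flat(z+b))^\flat$. Taking $\phi(z)=f(x+\rho z)$ and using \eqref{E:R}, we get
\[
\rho\,(A_1(x+\rho b)-A_1(x))\,z\equiv(R(z+b)-R(z))^\flat .
\]
The coefficient of $z^m$ on the right is
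\[
\sum_{l,i:\ mp^i<l}\left(\binom{l}{mp^i}r_l\right)^{1/p^i}b^{\,l/p^i-m}.
\]
For $m\geq2$ it vanishes for all $b\in\FFq$. The exponents $l/p^i-m$ are distinct, because $p\nmid l$, so each term vanishes. Since $\binom l{l-1}\neq0$ in $\Fp$, it follows that $l-1$ is a power of $p$ for every exponent $l$ of $R$. The coefficient of $z$ is then $E(b)$. The assertion on $E^{p^e}$ is clear for $e>0$. If $e=0$, then $p$ is odd and $E(b)=2r_2b$.
\end{proof}

Call $x\in\Omega$ \emph{stationary} if $\deg(A_1(x)+t)<\kappa$. This forces $\deg x=1$. Call a closed disc stationary if it contains a stationary point.

\begin{lem}\label{L:Y}
There are $n/p^e$ stationary closed discs. In each of them the stationary points form $p^{2e}$ open discs. There is a $D_\infty$-stable set $Y$ with exactly one point in each of these $np^e$ open discs.
\end{lem}

\begin{proof}
If $x$ is stationary and $b\in\OO$, then by Lemma \ref{L:R} the point $x+\rho b$ is stationary exactly when $E(\bar b)=0$. This gives the second assertion.

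Choose $i\geq e$ so that $\Phi=(A_1+t)^{p^i}$ is a polynomial. It has degree $np^i$, and its roots are stationary. For stationary $x$, the polynomial $\rho^{p^i}\Phi(x+\rho b)-E(b)^{p^i}$ in $b$ maps $\OO$ into $\mm$. As the residue field is infinite, its coefficients lie in $\mm$. So $x+\rho\OO$ contains exactly $p^{i+e}$ roots of $\Phi$, counted with multiplicity. This gives the first assertion.

For the last one, it is enough to find in each open disc $B$ a point fixed by the stabilizer of $B$. This is the characteristic $p$ case of a lemma of Ax \cite{Ax}; we recall the construction. The fixed field $F$ of the stabilizer is perfect. Take $x\in B$, and $\alpha\in F(x)$ of trace $1$ over $F$. Replacing $\alpha$ by a $p$-power root, we can make $\deg\alpha$ as close to $0$ as we wish. Then $\Trace(\alpha x)-x=\sum_\sigma\sigma(\alpha)(\sigma x-x)$ has degree less than $-\kappa$, so $\Trace(\alpha x)\in B\cap F$.
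\end{proof}

We fix such a set $Y$. For $x\in Y$ we put $y_x=f(x)+tx$ and choose $w_x$ with $\wp(w_x)=y_x$.

\begin{rem}
The roots of $f'+t$ need not be stationary, even when $e=0$. For $f=x^{2p+1}+x^4$ and $p\geq5$ one finds $\kappa=1$, $e=0$ and $A_1=f'+2x^{1+1/p}$.
\end{rem}

Let $C$ be the smooth projective curve $W^p-W=f(X)+tX$ over $\Omega$. It has genus $(p-1)n/2$, and $V$ is an isotypic component of $\HH^1(C,\QQ)$ for the covering group $\Fp$. Let $\Delta$ be a stationary closed disc, let $(x,w)\in C(\Omega)$ with $x\in\Delta$, and let $\rho$ be a scale at $x$. By \eqref{E:Taylor}, the substitution
\begin{equation}\label{E:coords}
X=x+\rho z,\qquad W=w+S(x,\rho z)+u
\end{equation}
turns the equation of $C$ into
\[
u^p-u=\rho\,(A_1(x)+t)z+\sum_{m\geq2}A_m(x)(\rho z)^m.
\]
This equation has coefficients in $\OO$. It defines a finite \'etale algebra over $\OO[z]$, which is therefore the normalization of $\OO[z]$ in $\Omega(C)$ and depends only on $\Delta$. Let $C_\Delta$ be the smooth completion of its special fibre. Taking $x$ stationary, we see that $C_\Delta$ is the curve $u^p-u=R(z)$, of genus $(p-1)p^e/2>0$. The points of the $z$-line over $\FFq$ are the open discs in $\Delta$.

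Consider the stable model of the pointed curve $(C,\infty)$ over a large finite extension of $K$. Resolving its singularities and blowing up closed points creates only rational curves. Hence the $C_\Delta$, which come from distinct valuations of $\Omega(C)$, are the normalizations of distinct components of its special fibre. By Lemma \ref{L:Y} their genera add up to the genus of $C$. So all other components are rational, the dual graph is a tree, and specialization identifies $\HH^1(C,\QQ)$ with $\bigoplus_\Delta\HH^1(C_\Delta,\QQ)$. By uniqueness of the stable model, this identification commutes with $D_\infty$ and with the covering group. Thus
\begin{equation}\label{E:decomp}
V=\bigoplus_\Delta V_\Delta,\qquad
V_\Delta\cong\HH^1_c(\AAA^1_{\FFq},\LL_{\psi(R)}),\qquad
\sigma V_\Delta=V_{\sigma\Delta},
\end{equation}
with $\dim V_\Delta=p^e$. In particular $I_\infty$ acts through a finite group.

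Suppose that $\sigma\in D_\infty$ stabilizes an open disc $B\subset\Delta$, and take $x\in B$ in \eqref{E:coords}. The points $(x,w)$ and $(\sigma x,\sigma w)$ reduce to $(0,0)$ and $(0,\overline{\sigma w-w-S(x,\sigma x-x)})$. So $\sigma$ acts on the stalk at $B$ of the reduced Artin-Schreier sheaf by
\begin{equation}\label{E:chi}
\chi_B(\sigma)=\psi\big(\overline{w+S(x,\sigma x-x)-\sigma w}\big).
\end{equation}
We can now write down the character of $V$.

\begin{prop}\label{P:char}
\emph{(a)} If $j(\sigma)\geq1$, then $\Trace(\sigma|V)=-\sum_B\chi_B(\sigma)$, where $B$ runs over the finitely many $\sigma$-stable open discs contained in stationary closed discs.

\emph{(b)} If $\sigma\in I_\infty$, then
\[
\Trace(\sigma|V)=\sum_{x\in Y,\ \sigma x=x}\theta(\sigma,x)\,\psi(w_x-\sigma w_x),
\]
where $\theta(\sigma,x)=p^{-e}$ if $\sigma$ fixes the scales at $x$, and $\theta(\sigma,x)=-1$ otherwise.
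\end{prop}

\begin{proof}
Only the $\Delta$ with $\sigma\Delta=\Delta$ contribute. In (a), $\sigma$ acts semilinearly on the covering of the $z$-line by $C_\Delta$, and a power of $\sigma$ fixes $x$, $\rho$ and $w$. So the covering descends to $\F_{q^{j(\sigma)}}$, with $\sigma$ as geometric Frobenius. The claim is the Grothendieck trace formula for this descent.

In (b), $\sigma$ induces an automorphism of $C_\Delta$ which commutes with the covering group. It lies over an affine map $z\mapsto\alpha z+\beta$. With a stationary base point, this map preserves the $\Fp$-vector space $\ker E$.

Suppose first that $\sigma$ fixes some $x\in Y\cap\Delta$. In the coordinates at $(x,w_x)$ it acts by $(z,u)\mapsto(\alpha z,u+\sigma w_x-w_x)$, with $\alpha=\sigma\rho/\rho\in\mu_\nu$. If $\alpha=1$, it acts on $V_\Delta$ as the scalar $\psi(w_x-\sigma w_x)$ and fixes all $p^{2e}$ points of $Y\cap\Delta$. Both sides of the formula then receive $p^e$ times this scalar. If $\alpha\neq1$, then $x$ is the only fixed point in $Y\cap\Delta$. For $b\in\Fp$ the automorphism $(\alpha z,u+b)$ has $p+1$ fixed points on $C_\Delta$ if $b=0$, and one otherwise, all of them simple. Its trace on $\HH^1$ is accordingly $1-p$ or $1$. Hence $(\alpha z,u)$ has trace $-1$ on $V_\Delta$, as required.

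Suppose now that $\sigma$ fixes no point of $Y\cap\Delta$. Then $\alpha=1$: otherwise the affine map has order prime to $p$, and fixes the barycentre of an orbit in $\ker E$. So $\beta\neq0$. Each of the $p$ lifts of $z\mapsto z+\beta$ has $p$-power order and fixes only $\infty$, with multiplicity at least $2$. By \cite[IV, Proposition 3]{Se}, the mean of these multiplicities is the multiplicity of $\infty$ for $z\mapsto z+\beta$, which is $2$. So they all equal $2$, and every lift has trace $0$ on $\HH^1(C_\Delta,\QQ)$. Therefore $\sigma$ has trace $0$ on $V_\Delta$.
\end{proof}

\section{The degree of the $L$-function}

Upper ramification groups of index greater than $d/n$ act trivially on $V$. The Grothendieck-Ogg-Shafarevich formula, $\deg M_k=\mathrm{Swan}(\Sym^kV)-\dim\Sym^kV$, therefore becomes
\begin{equation}\label{E:GOS}
\deg M_k(f,T)=\frac1n\binom{k+n-1}{k}-\int_0^{d/n}\dim(\Sym^kV)^{I_\infty^u}\,du .
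\end{equation}
We will compute the integrand by averaging the character of $\Sym^kV$.

For $a\in\Z_{\geq0}^Y$ put $y_a=\sum a_xy_x$ and $w_a=\sum a_xw_x$. Let $c$ be a cycle of $\sigma\in I_\infty$ on $Y$. We denote by $o(c)$ the order of the root of unity $\sigma^{|c|}\rho/\rho$, where $\rho$ is any scale at any point of $c$. Define rational numbers $\omega_o(i)$ by
\[
\sum_{i\geq0}\omega_o(i)U^i=(1-U)(1-U^o)^{-(1+p^{-e})/o}.
\]
If $\sigma$ lies in wild inertia then $o(c)=1$, and $\omega_1(i)=\binom{i+p^{-e}-1}{i}$.

\begin{lem}\label{L:sym}
For $\sigma\in I_\infty$,
\[
\Trace(\sigma|\Sym^kV)=\sum_{|a|=k,\ \sigma a=a}\psi(w_a-\sigma w_a)\prod_c\omega_{o(c)}(a_c).
\]
\end{lem}

\begin{proof}
Let $c$ be a cycle and $w_c=\sum_{x\in c}w_x$. For $x\in c$, the element $w_c$ differs from $\sum_{0\leq i<|c|}\sigma^iw_x$ by an element of $\Fp$. Hence $w_x-\sigma^{|c|}w_x=w_c-\sigma w_c$. Put $U_c=\psi(w_c-\sigma w_c)U^{|c|}$. Proposition \ref{P:char}(b) gives
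\[
\sum_{i\geq1}\Trace(\sigma^i|V)\frac{U^i}i
=\sum_c\Bigg((1+p^{-e})\sum_{l\geq 1,\ o(c)\mid l}\frac{U_c^l}l-\sum_{l\geq1}\frac{U_c^l}l\Bigg).
\]
The exponential of the left side is $\sum_k\Trace(\sigma|\Sym^kV)U^k$. The exponential of the right side is $\prod_c\sum_i\omega_{o(c)}(i)U_c^i$.
\end{proof}

Let $L$, $\pi$, $\Gamma$, $g_x$ and $v_x$ be as in the introduction. The expression \eqref{E:gv} exists because $y$ and $y^p$ are congruent modulo $\wp(L^{perf})$, and the integers of $L$ lie in $\wp(L)$. If $\gamma\in\Gamma_s$ and $s(a)<s$, then $\gamma\pi/\pi-1$ is divisible by $\pi^s$, and so
\begin{equation}\label{E:small}
\gamma g_a-g_a\in\mm.
\end{equation}
If moreover $\gamma a=a$, then $\gamma y_a=y_a$ and $\wp(v_a-\gamma v_a)=\gamma g_a-g_a$. Thus $v_a-\gamma v_a\in\Fp+\mm$, and \eqref{E:N} makes sense.

We also define $N_{0,\gamma}(k)$ for $\gamma\in\Gamma$. For this purpose only, we assume that $L^{perf}$ contains the scales at the points of $Y$, so that $o(c)$ depends only on $\gamma$. The definition is \eqref{E:N} with $s=0$, and with $\omega_{o(c)}(a_c)$ in place of the binomial coefficient. Put $u_s=(|\Gamma_1|+\cdots+|\Gamma_s|)/|\Gamma|$.

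\begin{prop}\label{P:inv}
Suppose that $s\geq1$ and $u_{s-1}<u\leq u_s$, or that $s=u=0$. Then
\[
\dim(\Sym^kV)^{I_\infty^u}=\frac1{|\Gamma_s|}\sum_{\gamma\in\Gamma_s}N_{s,\gamma}(k).
\]
\end{prop}

\begin{proof}
Write $\Psi$ for the Herbrand functions from upper to lower numbering \cite[IV, \S3]{Se}, and $I_F$ for the inertia group of a field $F$. Put $u'=\Psi_{L/K^{ur}}(u)$, so that $s-1<u'\leq s$. The group $I_\infty^u$ maps onto $\Gamma_s$ with kernel $I_L^{u'}$.

We average Lemma \ref{L:sym} over the $\sigma\in I_\infty^u$ above a given $\gamma\in\Gamma_s$. Let $\gamma a=a$. Multiplying $\sigma$ by $\tau\in I_L^{u'}$ multiplies the term of $a$ by $\psi(w_a-\tau w_a)$. This is the character $\LL_{\psi(g_a)}$ of $I_L$, which is trivial if $g_a=0$ and has slope $s(a)$ otherwise. So the term averages to zero unless $s(a)<s$.

Suppose that $s(a)<s$. Put $w'=w_a-v_a$, so that $\wp(w')=g_a$. We claim that
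\[
\sigma w'-w'\in\mm\qquad\text{for all }\sigma\in I_\infty^u.
\]
This is clear if $g_a=0$. Otherwise $L'=L(w')$ has degree $p$ over $L$, and $w'$ has normalized valuation $-s(a)$ in $L'$. Let $F$ be the fixed field of $\Gamma_s$ in $L$. By \eqref{E:small}, the extension $L'/F$ is Galois. Since $I_\infty^u\subset I_F$, the group $I_\infty^u$ is the ramification group of $I_F$ of upper index $\Psi_{F/K^{ur}}(u)$. Its image in $\Gal(L'/F)$ is therefore the ramification group of lower index
\[
\Psi_{L'/F}\Psi_{F/K^{ur}}(u)=\Psi_{L'/L}(u')\geq u'>s(a).
\]
Hence $\sigma w'/w'-1$ has valuation greater than $s(a)$ in $L'$, which proves the claim.

It follows that $w_a-\sigma w_a=\overline{v_a-\gamma v_a}$ for every $\sigma\in I_\infty^u$ above $\gamma$. So the average over these $\sigma$ is $N_{s,\gamma}(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:degree}]
By Proposition \ref{P:inv} with $k=1$, the dimension of $V^{I_\infty^u}$ is constant on each interval $(u_{s-1},u_s]$. It is $0$ for $u\leq d/n$ and $n$ for $u>d/n$. Hence $d/n=u_{s_0}$ for some $s_0$. The interval $(u_{s-1},u_s]$ has length $|\Gamma_s|/|\Gamma|$, so the integral in \eqref{E:GOS} is
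\[
\frac1{|\Gamma|}\sum_{s=1}^{s_0}\sum_{\gamma\in\Gamma_s}N_{s,\gamma}(k).
\]
The double sum has $d|\Gamma|/n$ terms, so this equals $\frac dnN_f(k)$.
\end{proof}

Let $q_0$ be the largest power of $p$ dividing $d-1$, and let $\mathcal P_d$ be the variety of polynomials of degree $d$. The following extends \cite[Corollary 3.5]{HR}.

\begin{cor}\label{C:strat}
On each residue class modulo $pq_0$, the function $k\mapsto\deg M_k(f,T)$ is a polynomial of degree at most $d-2$. There is a finite stratification of $\mathcal P_d$ such that this function depends only on the stratum of $f$. On the dense stratum, $\deg M_k(f,T)$ takes its maximum value for every $k$.
\end{cor}

\begin{proof}
Since $V$ is irreducible, $I_\infty$ permutes the discs $\Delta$ transitively. The orbits of wild inertia therefore have $q_0/p^e$ elements. A wild element stabilizing $\Delta$ acts on $C_\Delta$ with order dividing $p^2$, and dividing $p$ if $e=0$. So every wild $\sigma$ satisfies $\sigma^{pq_0}=1$ on $V$. By \eqref{E:GOS}, the series $\sum_k\deg M_k\cdot U^k$ is a linear combination of the functions $\det(1-U\sigma|V)^{-1}$ with $\sigma$ wild. This proves the first assertion.

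In particular, the values for $k<npq_0$ determine all the others. By Deligne's theorem \cite[Th\'eor\`eme 2.1.1]{La}, the $\Aif$ form a lisse sheaf on $\AAA^1\times\mathcal P_d$, and the Swan conductor of each symmetric power is a constructible, lower semicontinuous function of $f$. The remaining assertions follow.
\end{proof}

\section{The trivial factor}

We turn to the action of Frobenius on the inertia invariants. Let $\widetilde K$ be the field generated over $K$ by the points $x\in Y$, their scales and the $w_x$. It is a finite normal extension. Let $\mathcal G=\Aut(\widetilde K/K)$, and let $\F_{q^\delta}$ be the residue field of $\widetilde K$. The map $j$ induces a surjection $\mathcal G\to\Z/\delta\Z$, whose kernel is the image of $I_\infty$.

An element $\sigma$ fixing $\widetilde K$ fixes the coordinates \eqref{E:coords} at the points of $Y$. It thus acts on each $V_\Delta=\HH^1_c(\AAA^1_{\FFq},\LL_{\psi(R)})$ through its image in $\Gal(\FFq/\Fq)$. Its commutators with $I_\infty$ lie in $I_\infty$ and fix $\widetilde K$, so they act trivially. By Schur's lemma $\sigma$ is a scalar on $V$. For $j(\sigma)=\delta$ the trace formula shows that this scalar is
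\[
\lambda=-p^{-e}\sum_{z\in\F_{q^\delta}}\psi(R(z)).
\]
Choose $\lambda_0$ with $\lambda_0^\delta=\lambda$. Twisting $V$ by $\lambda_0^{-j}$ gives a representation $V_0$ of the finite group $\mathcal G$. By Proposition \ref{P:char}(a), its character is
\[
\Theta(\sigma)=-\lambda_0^{-j(\tilde\sigma)}\sum_B\chi_B(\tilde\sigma),
\]
where $\tilde\sigma$ is any lift of $\sigma$ with $j(\tilde\sigma)\geq1$, and $\chi_B$ is given by \eqref{E:chi}. Let $\zeta^\delta=1$. The multiplicity of $\zeta\lambda_0^k$ as a Frobenius eigenvalue on $(\Sym^kV)^{I_\infty}$ is the multiplicity of the character $\zeta^j$ in $\Sym^kV_0$. Orthogonality of characters, together with Proposition \ref{P:inv} for $s=0$, now gives:

\begin{thm}\label{T:Q}
For every $p$, $q$ and $f$ we have $Q_k(f,T)=\prod_{\zeta^\delta=1}(1-\zeta\lambda_0^kT)^{m_k(\zeta)}$, where
\[
\sum_{k\geq0}m_k(\zeta)U^k=\frac1{|\mathcal G|}\sum_{\sigma\in\mathcal G}
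\zeta^{-j(\sigma)}\exp\Bigg(\sum_{i\geq1}\Theta(\sigma^i)\frac{U^i}i\Bigg).
\]
Its degree is $m_k=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}N_{0,\gamma}(k)$. Over $\F_{q^\delta}$ the trivial factor is $(1-\lambda^kT)^{m_k}$.
\end{thm}

There is a more direct formula when $e=0$, in which case $p$ is odd. Put $\mathfrak g=-\sum_{z\in\Fq}\psi(z^2)$, and for $x\in Y$ choose a square root $\alpha_x$ of $A_2(x)$. If we use $1/\alpha_x$ in place of $\rho$ in \eqref{E:coords}, then $C_\Delta$ becomes $u^p-u=z^2$. Frobenius acts on $\HH^1_c(\AAA^1_{\FFq},\LL_{\psi(z^2)})$ by $\mathfrak g$, and $z\mapsto-z$ acts by $-1$. So the stabilizer of $x$ acts on the line $V_\Delta$ by $\mathfrak g^{j(\sigma)}\psi(w_x-\sigma w_x)\,\sigma\alpha_x/\alpha_x$, where the last factor is read as a sign. By \eqref{E:decomp}, $V$ is isomorphic to the representation with basis $(\mathbf e_x)_{x\in Y}$ given by
\[
\sigma\mathbf e_x=\mathfrak g^{j(\sigma)}\,\psi(w_{\sigma x}-\sigma w_x)\,
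\frac{\sigma\alpha_x}{\alpha_{\sigma x}}\,\mathbf e_{\sigma x},
\]
since both are induced from the same character.

For $a\in\Z_{\geq0}^Y$ let $K_a\subset\Omega$ be the fixed field of its stabilizer in $D_\infty$, and let $\F_{q^{\delta_a}}$ be the residue field of $K_a$. Both $y_a$ and $h_a:=\prod A_2(x)^{a_x}$ lie in $K_a$. The stabilizer acts on the monomial $\prod\mathbf e_x^{a_x}$ by the product of $\mathfrak g^{|a|j}$, of $\LL_{\psi(y_a)}$, and of the quadratic character attached to $h_a$. As $p$ is odd, this product is unramified exactly when
\begin{equation}\label{E:unr}
y_a\in b_a+\wp(K_a)\quad\text{and}\quad h_a\in b_a'K_a^{\times2}
\qquad\text{for some }b_a,b_a'\in\F_{q^{\delta_a}}.
\end{equation}
The representation $\Sym^kV$ is the sum of the representations induced from these characters, one for each orbit. We conclude:

\begin{thm}\label{T:Q0}
If $e=0$, then
\[
Q_k(f,T)=\prod_a\left(1-\psi(b_a)\,\eta(b_a')\,(\mathfrak g^kT)^{\delta_a}\right).
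\]
Here $a$ runs over the $D_\infty$-orbits of tuples with $|a|=k$ that satisfy \eqref{E:unr}, and $\psi$ and $\eta$ are the additive and the quadratic character of $\F_{q^{\delta_a}}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:trivial}]
Only the functional equation remains. Let $\iota:\AAA^1\to\PP^1$ be the inclusion. Then $P_k$ is the $L$-function of $\iota_*\Sym^k\Aif$ on $\PP^1$. By \cite[3.2.3 and 3.4.1]{De}, the group $\HH^i$ of this sheaf is pure of weight $k+i$, and $\Sym^k\Aif$ is geometrically semisimple, so that $\HH^2\cong\HH^0(-1)$. Hence the map $\alpha\mapsto q^{k+1}/\bar\alpha$ fixes the Frobenius eigenvalues on $\HH^1$ and exchanges those on $\HH^0$ and $\HH^2$. This gives the functional equation. The constant $\varepsilon$ is, up to sign, the alternating product of the eigenvalues, which gives $|\varepsilon|$.
\end{proof}

\section{Special cases}

The degree is a geometric invariant, so in this section we enlarge $\Fq$ freely. Write $f=\sum c_ix^i$.

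Suppose first that $p\nmid d-1$. Then $p$ is odd, $\deg f^{[2]}=d-2$, and $\deg f^{[j]}/j<(d-2)/2$ for $j\geq3$. So $\kappa=(d-2)/2$ and $e=0$, and we can take for $Y$ the roots of $f'+t$. We take $L=K^{ur}(Z)$ with $Z^n=t$. The $g_x$ are the polynomials $g(\zeta^iZ)$ for a single $g$, where $\zeta$ is a primitive $n$-th root of unity. We have $\Gamma_1=1$ and $s_0=d$. The number $N_{s,1}(k)$ counts the tuples with $|a|=k$ and $\sum a_i\zeta^{ij}=0$ for every exponent $j\geq s$ of $g$. Thus \cite[Corollary 3.4]{HR} holds for all $p\nmid d-1$, provided that the polynomial $g$ used there is replaced by its Artin-Schreier reduction.

\bigskip

The smallest case with $e>0$ is $p=2$, $f=x^3$ (compare \cite[Lemma 4.9]{Ch}). It shows the role of the weights and phases in \eqref{E:N}. Here $\kappa=0$, $e=1$ and $Y=x+\F_4$, where $x^4+x=t^2$. We have $\pi=1/x$, $\Gamma=\Gamma_1=\F_4$, $\Gamma_2=1$ and $s_0=3$. From $y_{x+\beta}=(x+\beta)^{3/2}$ we get $g_{x+\beta}=x^3$ and, up to a constant, $v_{x+\beta}=y_{x+\beta}+\beta^2x$. For odd $k$ all $N_{s,\gamma}(k)$ vanish, and $\deg M_k=(k+1)/2$. For even $k$, $N_{s,1}(k)$ is the coefficient of $U^k$ in $(1-U)^{-2}$. If $\gamma\neq1$, each of its two cycles has phase $-1$, so $N_{1,\gamma}(k)$ is the coefficient of $U^k$ in $(1+U^2)^{-1}$. Hence $\deg M_k=-(k+1+3(-1)^{k/2})/4$ for even $k$.

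\bigskip

We now take $p$ odd and $d-1=mq_0$, with $q_0>1$ a power of $p$ and $p\nmid m$. Put
\[
r=\frac{q_0-1}2,\qquad \F_{q_1}=\F_{q_0}(\mu_{mr}),\qquad
\tau(Z)=Z+Z^{q_0}+Z^{q_0^2}+\cdots+Z^{q_1/q_0}.
\]
Let $\Xi\subset\F_{q_1}[Z]$ be the set of polynomials $(\tau(\xi Z)+\beta)^r$ with $\xi\in\mu_{mr}$ and $\beta\in\F_{q_0}$. Two pairs $(\xi,\beta)$ give the same polynomial exactly when they differ by a factor in $\mu_r$, so $\Xi$ has $d-1$ elements. The substitutions $Z\mapsto\xi Z+\beta$ with $\xi\in\mu_{mr}$ and $\beta\in\F_{q_1}$ permute $\Xi$ transitively.

For $a\in\Z_{\geq0}^\Xi$ consider the power sums
\begin{equation}\label{E:power}
\sum_{X\in\Xi}a_XX^i\in\F_{q_1}[Z],\qquad1\leq i\leq d-2.
\end{equation}
Let $\mu(a)$ be the largest prime-to-$p$ part of a positive exponent of $Z$ occurring in one of them. If they are all constant, put $\mu(a)=1$. Let $C^*(k)$ be the number of orbits of the translation group $\F_{q_1}$ on the tuples with $|a|=k$ whose entries are all congruent modulo $p$.

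\begin{thm}\label{T:generic}
Let $p$ be odd, $p\mid d-1$ and $d\neq4$. For all $f\in\mathcal P_d$ and all $k$,
\[
\deg M_k(f,T)\leq\frac1{mr}\Bigg[\frac1{q_1}\sum_{|a|=k}(\mu(a)-1)
-(mr-1)\binom{k+d-2}{d-2}-C^*(k)\Bigg].
\]
On a dense open subset of $\mathcal P_d$, equality holds for all $k$.
\end{thm}

\begin{proof}
By Corollary \ref{C:strat} it is enough to prove the inequality when $c_{d-2}\neq0$, and to find one $f$ that gives equality.

Suppose $c_{d-2}\neq0$. Since $d\equiv1\pmod p$, we have $\deg f^{[2]}=d-4$. For $j\geq3$ we have $\deg f^{[j]}/j<(d-4)/2$. This follows from $\deg f^{[j]}\leq d-j$ unless $(d,j)=(6,3)$, and in that case $p=5$ divides $\binom63$. Hence $\kappa=(d-4)/2>0$, $e=0$ and $\deg(A_1-f')<\kappa$. So every $x$ with $f'(x)+t\in\mm$ is stationary.

Put $H(X)=X^m(X^2-1)^{mr}$, so that $H(z^r)=(z^{q_0}-z)^{mr}$. Then $H(X)=(Z^{q_1}-Z)^{mr}$ for all $X\in\Xi$. Given a constant $b\neq0$, define $L=K^{ur}(Z)$ by $t=b(Z^{q_1}-Z)^{mr}$. Then $\Xi$ is the set of roots of $bH-t$, and $\pi=1/Z$ is a uniformizer. The group $\Gamma$ consists of the substitutions above, with $\Gamma_1=\F_{q_1}$ and $\Gamma_2=1$.

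We say that $f$ \emph{corresponds} to a polynomial $G$ of degree $d-2$ if there are $b\neq 0$ and a Laurent series $\phi$ in $1/X$, of degree $1$ in $X$, such that
\[
f'(\phi)+bH\qquad\text{and}\qquad f(\phi)+bH\phi-G
\]
involve only negative powers of $X$. In that case the points of $\phi(\Xi)$ are stationary. They lie in distinct open discs, because $\deg(\phi(X)-\phi(X'))=\deg(X-X')\geq0$. So we can take $Y=\phi(\Xi)$, and then $y_{\phi(X)}\equiv G(X)$.

Every $f$ with $c_{d-2}\neq0$ corresponds to some $G$, after a change that does not affect $\Aif$. Indeed, replacing $c_{d-1}x^{d-1}$ by its $p$-th root, we may assume $c_{d-1}=0$. For suitable nonzero constants $b$ and $b'$,
\[
F(x):=(-f'(b'x)/b)^{1/m}=x^{q_0}+\tfrac12x^{q_0-2}+b''x^{q_0-3}+\cdots.
\]
Also $X(X^2-1)^r=X^{q_0}+\frac12X^{q_0-2}+O(X^{q_0-4})$. Divide the equation $F(X+h)=X(X^2-1)^r$ by $X^{q_0-3}$ and reduce modulo $1/X$. We get $b''-h=0$ if $q_0>3$, and $h^3-h+b''=0$ if $q_0=3$. By Hensel's lemma there is a solution $h$ which is a power series in $1/X$. Then $\phi=b'(X+h)$ satisfies $f'(\phi)+bH=0$. We take for $G$ the polynomial part of $f(\phi)-\phi f'(\phi)$, which has degree $d-2$.

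Conversely, every $G$ of degree $d-2$ occurs. Since $\deg G'=d-3$ and $\deg H'=d-4$, the series $x=\phi(X):=G'(X)/H'(X)$ has degree $1$. Write $G-Hx$ as a Laurent series $\tilde f(x)$ in $1/x$. It has degree $d$, and $\tilde f'(x)=-H(X)$. Its polynomial part $f$ corresponds to $G$, with $b=1$. Moreover $c_{d-2}\neq0$, because $\deg\tilde f''=d-4$.

It remains to evaluate Proposition \ref{P:inv} for a given $G=\sum G_iX^i$. The polynomial $g_a$ is the Artin-Schreier reduction of $\sum_iG_i\sum_Xa_XX^i$, so $s(a)\leq\mu(a)$. If the sums \eqref{E:power} are not all constant, the coefficient of $Z^{\mu(a)}$ in $g_a$ is a nonzero linear combination of the $G_i^{1/p^l}$. It depends only on $a$ modulo $p$. So for $G$ in a dense open set we have $s(a)=\mu(a)$ for all such $a$. Call these $G$ general.

The sums \eqref{E:power} are all constant exactly when $a$ is constant modulo $p$. In one direction, the power sums of order less than $n$ of the roots of $bH-t$ do not involve $t$. In the other, constancy gives $\sum_X(a_X-a_{\gamma X})X^i=0$ for $0\leq i<n$ and all $\gamma\in\Gamma$, and we apply the Vandermonde determinant and transitivity. For these $a$ we have $y_a\in\OO$. Hence $g_a=0$ and $v_a\in\OO$, and the phases in \eqref{E:N} are trivial.

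For any $a$ with $g_a=0$, the phase is a character of the stabilizer of $a$. So $q_1^{-1}\sum_{\gamma\in\Gamma_1}N_{1,\gamma}(k)$ counts the $\Gamma_1$-orbits of tuples with $|a|=k$ for which $g_a=0$ and this character is trivial on the stabilizer in $\Gamma_1$. This number is at least $C^*(k)$, with equality for general $G$. For $s\geq2$, $N_{s,1}(k)$ counts the tuples with $s(a)<s$. Since $u_1=1/mr$ and $u_s-u_{s-1}=1/mrq_1$ for $s\geq2$, we obtain
\[
\mathrm{Swan}(\Sym^kV)\leq\frac1{mr}\left(\binom{k+d-2}{d-2}-C^*(k)\right)
+\frac1{mrq_1}\sum_{|a|=k}(\mu(a)-1),
\]
with equality for general $G$. Subtracting the rank finishes the proof.
\end{proof}

The case $d=4$, $p=3$ is excluded because there $e=1$ for every $f$. It is covered by Theorem \ref{T:degree}.

\begin{proof}[Proof of Theorem \ref{T:p+1}]
For $d=p+1$ we have $m=1$, $q_1=p$, $r=(p-1)/2$ and $\Xi=\{(Z+\beta)^r:\beta\in\Fp\}$. Suppose that $a$ is not constant modulo $p$. Then there is a least $j\geq 0$ with $\sum a_\beta\beta^j\neq0$, and $j\leq p-2$. We claim that $\mu(a)=\mu_j$, where
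\[
\mu_j=\begin{cases}(p-1)r-j&\text{if }0\leq j\leq r,\\ p(p-2-j)+1&\text{if }r\leq j\leq p-2.\end{cases}
\]
The coefficient of $Z^{ir-l}$ in the $i$-th sum \eqref{E:power} is $\binom{ir}l\sum a_\beta\beta^l$. Suppose it is nonzero. For $\beta\in\Fp$, the power $\beta^l$ is unchanged when $l$ is replaced by its digit sum in base $p$. So this digit sum is at least $j$, and in particular $ir-l\leq(p-1)r-j$. The digits of $ir$ are $(h-1,p-h)$ if $i=2h$, and $(h,r-h)$ if $i=2h+1$. Their sum is at most $p-1$. By Lucas' theorem, $ir-l$ has at most two digits, with sum at most $p-1-j$. Its prime-to-$p$ part is therefore at most $p(p-2-j)+1$. This shows $\mu(a)\leq\mu_j$.

For equality take $i=p-1$, so that $ir$ has digits $(r-1,r+1)$. Take $l=j$ if $j\leq r$, and $l=(j-r)p+r$ if $j\geq r$. Then the coefficient is nonzero, and $ir-l=\mu_j$ is prime to $p$. This proves the claim.

The difference $\mu_{j-1}-\mu_j$ is $1$ for $j\leq r$ and $p$ for $j>r$. Also $\mu_{p-2}=1$, which is the value of $\mu$ on the tuples that are constant modulo $p$. Hence
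\[
\sum_{|a|=k}(\mu(a)-1)=((p-1)r-1)\binom{k+p-1}{p-1}-\sum_{j=1}^rC_j(k)-p\sum_{j=r+1}^{p-2}C_j(k).
\]
Substituting this in Theorem \ref{T:generic} gives the formula.
\end{proof}

For example, if $p=k=5$ then $C_1=126$, $C_2=26$, $C_3=6$ and $C^*=2$. So $M_5(f,T)$ has degree $6$ for a generic sextic $f$ in characteristic $5$.

\end{document}
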